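# The exact regularity of scalar extension, and Bertram's simplicial conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram proved that the tangent map of a $C^{k+1}$-map over a topological ring $K$ is $C^k$ over the dual numbers $K[\varepsilon]$. We prove the converse over every valued or ordered field, for arbitrary topological vector spaces. For an arbitrary Weil algebra we determine the optimal exponent in the converse. The main step shows that, over any topological field, a map is $C^n$ as soon as its divided differences of order at most $n$ along straight lines extend continuously. This proves Bertram's conjecture that simplicial and cubic differentiability agree over fields. We also show that the conjecture is false over rings.

## 1. Known results and new results

A *base ring* is a commutative Hausdorff topological ring $K$ with dense open unit group and continuous inversion. A *topological field* is a base ring that is a field. Throughout, $V,W$ are Hausdorff topological $K$-modules, $U\subset V$ is open, and $f:U\to W$ is a map.

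We use the calculus of [4], in which $C^0$ means continuous. For $n\ge1$, a continuous map $f$ is $C^n$ if
$$f(x+tv)-f(x)=t\,f^{[1]}(x,v,t)$$
for some $C^{n-1}$-map $f^{[1]}$ on $U^{[1]}=\{(x,v,t):x,\ x+tv\in U\}$. The chain rule holds, and continuous multilinear maps are smooth.

A *Weil algebra of height* $h\geq 1$ is a commutative algebra $A=K\oplus N$, where the ideal $N$ is free of finite rank and $N^h\ne0=N^{h+1}$. It is again a base ring. Put $V_A=A\otimes_K V$, with the product topology, and $U_A=U+N\otimes V$. An *extension* of $f$ is a map $F:U_A\to W_A$ with $F|_U=f$.

### What was known

The main theorem of Bertram's memoir [1, Theorems 6.2 and 6.3] says that if $f$ is $C^{k+1}$, then its extension $Tf(x+\varepsilon v)=f(x)+\varepsilon\,df(x)v$ is $C^k$ over $K[\varepsilon]$. Bertram and Souvay [5] generalized this, for smooth maps, to all Weil algebras, and proved uniqueness of the smooth extension. These results go in one direction only.

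In [2], Bertram treated truncated polynomial algebras by means of a second calculus. A map is *simplicially differentiable*, of class $C^{\langle n\rangle}$, if for $j\le n$ the divided differences
$$(f\circ\gamma)[s_0,\dots,s_j],\qquad \gamma(s)=\sum_{i=0}^j(s-s_0)\cdots(s-s_{i-1})\,v_i,$$
extend continuously to all $(v_0,\dots,v_j,s_0,\dots,s_j)$ for which every $\gamma(s_i)$ lies in $U$. He proved $C^n\Rightarrow C^{\langle n\rangle}$ and conjectured the converse, "at least if $K$ is a field".

The conjecture was known for curves over a field [4, Proposition 6.9] and for real or complex locally convex spaces [3, Theorem 2.4]. The general case is recorded as open in [3]. Over a field and for $V=K^d$, Glöckner [6] characterized $C^n$ by continuity of all *mixed* partial divided differences.

### What is new

Put $f_{x,v}(s)=f(x+sv)$. We consider two conditions that involve only straight lines.

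* $f$ is $L^n$ if, for $0\le j\le n$, the map $(x,v,s_0,\dots,s_j)\mapsto f_{x,v}[s_0,\dots,s_j]$ extends continuously to the set where all $x+s_iv\in U$.
* $f$ is $\mathrm{Tay}^n$ if $f(x+tv)=\sum_{i<n}t^ia_i(x,v)+t^nR(x,v,t)$, with $a_i$ continuous on $U\times V$ and $R$ continuous on $U^{[1]}$.

Taking $v_2=v_3=\dots=0$, and then using Newton's formula, gives
$$C^n\Rightarrow C^{\langle n\rangle}\Rightarrow L^n\Rightarrow \mathrm{Tay}^n .$$

A subset $B$ of a topological field is *bounded* if every neighbourhood of $0$ contains $cB$ for some $c\ne0$. The field is *V-topological* if some bounded set contains $x$ or $x^{-1}$ for each $x\neq0$. This includes all fields topologized by a nontrivial absolute value, a nontrivial Krull valuation, or an order. Completeness is never assumed.

For $k\geq1$, let $h_k$ be the largest degree of a nonzero monomial $\nu_1^{\alpha_1}\cdots\nu_k^{\alpha_k}$ with $\nu_i\in N$. Then $h_k\le h$. Equality holds if $k\ge h$, or if $A=K[X]/(X^{h+1})$. By polarization it also holds if $K$ is a field of characteristic $0$ or greater than $h$.

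**Theorem A (scalar extension and its converse).** *Let $A$ be a Weil algebra of height $h$, let $k\ge1$, and let $f:U\to W$ be any map.*

1. *The map $f$ has at most one extension that is $C^1$ over $A$. If $f$ is $C^{k+h}$, it has an extension that is $C^k$ over $A$.*
2. *If $K$ is a field, the hypothesis $L^{k+h}$ suffices in (1).*
3. *If $K$ is V-topological and $f$ has an extension that is $C^k$ over $A$, then $f$ is $C^{k+h_k}$.*

*In particular, if $K$ is V-topological and $h_k=h$, then*
$$f\text{ has a $C^k$-extension over }A\iff f\text{ is }C^{k+h}\text{ over }K .$$

Part (1) is the finite-order form of the results of [1, 5], and is proved for completeness. Parts (2) and (3) are new.

**Corollary.** *Let $K$ be V-topological and $k\ge1$. The maps $TU\to TW$ that are $C^k$ over $K[\varepsilon]$ are exactly the maps*
$$x+\varepsilon v\mapsto f(x)+\varepsilon\bigl(df(x)v+g(x)\bigr),\qquad f\in C^{k+1},\ g\in C^k .$$
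*For a manifold with a $C^1$-atlas, the tangent atlas is $C^k$ over $K[\varepsilon]$ if and only if the given atlas is $C^{k+1}$.*

The converse does not follow from differentiability of $Tf$ over $K$. On $\mathbb Z_p$, the standard example $f(\sum a_ip^i)=\sum a_ip^{2i}$ is $C^1$ with $df=0$. So $Tf$ is $C^1$ over $\mathbb Q_p$, although $f$ is not $C^2$.

**Theorem B (lines suffice).** *Suppose that $K$ is any topological field, or that $K$ is any base ring and $U=V$. Then $C^n$, $C^{\langle n\rangle}$ and $L^n$ are equivalent for every $n$. If $K$ is V-topological, they are also equivalent to $\mathrm{Tay}^n$.*

**Theorem C (sharpness).**

1. *Let $K$ be a Laurent series field. For every $A$ and $k\geq1$, some $f:K\to K$ has a $C^k$-extension over $A$ but is not $C^{k+h_k+1}$.*
2. *Over a suitable topological field, some curve has a $C^1$-extension over every Weil algebra and is $\mathrm{Tay}^n$ for every $n$, but is not $C^2$.*
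3. *Over a suitable base ring, some map on an open subset of $K^2$ is $C^{\langle n\rangle}$ for every $n$, but is not $C^2$.*

## 2. Divided differences

A tuple of scalars is *nonsingular* if its pairwise differences are units. Such tuples form a dense open set. For them, put
$$g[s_0,\dots,s_j]=\sum_i\frac{g(s_i)}{\prod_{l\ne i}(s_i-s_l)} .$$
This expression is symmetric in the nodes. It satisfies the recursion and Newton's formula:
$$g[S,s]-g[S,s']=(s-s')\,g[S,s,s'],\tag{2.1}$$
$$g(t)=\sum_{j=1}^{n}g[s_1,\dots,s_j]\prod_{i<j}(t-s_i)+g[s_1,\dots,s_n,t]\prod_{i\le n}(t-s_i).\tag{2.2}$$
By density, these identities persist for continuous extensions. A *mixed difference* of a function of several scalar variables is obtained by taking a divided difference in each variable.

Topological modules are regular spaces. Hence a continuous map into $W$, defined on a dense subset of a space, extends continuously if it has a limit at every point.

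**Lemma 1.** *If $f$ is $C^n$, then the mixed differences in $z$, of total order at most $n$, of*
$$\varphi(x,v_1,\dots,v_m;z)=f\Bigl(x+\sum z_iv_i\Bigr)\tag{2.3}$$
*extend continuously to the set where all evaluation points lie in $U$.*

*Proof.* The map $\varphi$ is $C^n$. Its first divided difference in $z_i$ is $\varphi^{[1]}$ composed with a continuous affine map, so it is $C^{n-1}$. Iterate, using (2.1). ∎

**Lemma 2.** *Let $K$ be a field and let $f$ be $L^{n-1}$. If $f_{x,v}[s_0,\dots,s_n]$ has a limit at every point $(x_0,v_0,0,\dots,0)$ with $x_0\in U$, then $f$ is $L^n$.*

*Proof.* At a point where two nodes differ, (2.1) provides the limit. At a point where all nodes equal $\sigma$, replace $x$ by $x+\sigma v$ and $s_i$ by $s_i-\sigma$. ∎

Let $g(p,z)$ be defined near $(p_0,z^0)$, where $p$ lies in a topological space and $z\in K^m$. Call $g$ *of class $M^n$ at $(p_0,z^0)$* if all its mixed differences in $z$ of total order at most $n$ extend continuously near the point where $p=p_0$ and all nodes for $z_i$ equal $z^0_i$. If $g$ is defined for all $(p,z)$ and these differences extend everywhere, call $g$ *globally $M^n$*.

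Write $\delta_ig$ for the first divided difference in $z_i$, a function of $m+1$ scalar variables. By (2.1), $g$ is $M^n$ if and only if it is continuous and each $\delta_ig$ extends to an $M^{n-1}$-function.

**Lemma 3.** *Locally and globally, the class $M^n$ is preserved by sums, continuous changes of parameter, multiplication by scalar $M^n$-functions, and substitution of scalar $M^n$-functions for the $z_i$. It contains the polynomials in $z$ with continuous coefficients. The function $1/z$ is $M^n$ near each unit.*

*Proof.* Sums and changes of parameter are immediate. For the rest, use induction on $n$. Let $\delta$ be the first divided difference in one variable, and let a prime denote evaluation at the second node. Then
$$\delta(\gamma g)=(\delta\gamma)g+\gamma'\,\delta g,\qquad \delta(1/z)=-1/(zz'),$$
$$\delta\bigl(g(\gamma_1,\dots,\gamma_m)\bigr)=\sum_i\delta\gamma_i\cdot(\delta_ig)(\gamma_1',\dots,\gamma_{i-1}';\gamma_i,\gamma_i';\gamma_{i+1},\dots,\gamma_m).$$
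The right-hand sides are $M^{n-1}$ by induction. Coordinate functions and continuous functions of $p$ are clearly $M^n$. ∎

## 3. Mixed differences are sums of differences along lines

The following identity is the key to Theorem B. Its coefficients are constants, it loses no derivatives, and it holds in every characteristic.

**Proposition 4.** *Let $K$ be a base ring, let $a,b\ge0$, and put $n=a+b$. There are finitely many constants $c_\mu,\lambda^{(\mu)}\in K$ and linear forms $\eta_\mu,\tau_{\mu0},\dots,\tau_{\mu n}$ in $(x_0,\dots,x_a,y_0,\dots,y_b)$ with the following property. On a dense open subset of $K^{n+2}$, the tuples $x$, $y$, $\tau_\mu$ are nonsingular, and every map $g$ from $K^2$ to a $K$-module satisfies*
$$g[x_0,\dots,x_a;y_0,\dots,y_b]=\sum_\mu c_\mu\,g_\mu[\tau_{\mu0},\dots,\tau_{\mu n}],\qquad g_\mu(\tau)=g(\tau,\lambda^{(\mu)}\tau+\eta_\mu).\tag{3.1}$$

*Proof.* We first work over $E=\mathbb Q(\lambda_0,\dots,\lambda_n,x,y)$, where all these symbols are indeterminates. Let $g$ map $E^2$ to an $E$-vector space. For $\omega\in E(X,Y)$, define the finite sum
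$$I(\omega)=\sum_{(u,u')\in E^2}\bigl(\operatorname{Res}_{Y=u'}\operatorname{Res}_{X=u}\omega\bigr)\,g(u,u').$$
The inner residue is taken over $E(Y)$. The map $I$ is $E$-linear.

Consider lists $L=(\ell_1,\dots,\ell_{n+2})$ of affine forms $\ell_i=\alpha_iX+\beta_iY+\gamma_i$. Call $L$ *admissible* if:

* each $(\alpha_i,\beta_i)$ is $(1,0)$ ("vertical"), $(0,1)$ ("horizontal"), or $(-\lambda_t,1)$ ("oblique"), and no $\lambda_t$ occurs twice;
* $(\gamma_1,\dots,\gamma_{n+2})$ is obtained from $(x,y)$ by a matrix invertible over $\mathbb Z[\lambda_0^{\pm1},\dots,\lambda_n^{\pm1}]$.

The $\gamma_i$ are then linearly independent over $\mathbb Q(\lambda)$. So the lines $\ell_i=0$ are distinct, and no three meet in a point.

Put $\omega_L=1/\prod\ell_i$. The list of all $X-x_i$ and $Y-y_j$ is admissible, and for this list $I(\omega_L)$ is the left side of (3.1).

*Reduction of lists.* Suppose an admissible list contains a vertical form $\xi$ and a horizontal form $\zeta$. It has at most $n$ oblique forms, so some $\lambda_t$ is unused. With $\ell=\zeta-\lambda_t\xi$, we have
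$$\frac1{\xi\zeta}=\frac1{\xi\ell}-\frac{\lambda_t}{\zeta\ell}.$$
Both new lists are admissible and have one more oblique form. Repeating this, we write the original $\omega_L$ as a $\mathbb Z[\lambda]$-linear combination of terms whose lists have no vertical form or no horizontal form. If there is no vertical form, then $I(\omega_L)=0$.

*Lists without horizontal forms.* Put $d_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$. If $d_{ij}\ne0$, let $p_{ij}$ be the intersection point of the lines $i$ and $j$, and set
$$r_{ij}=\frac{g(p_{ij})}{d_{ij}\prod_{l\ne i,j}\ell_l(p_{ij})}.$$
Otherwise set $r_{ij}=0$. All the relevant poles are simple, and $r_{ji}=-r_{ij}$. Hence
$$I(\omega_L)=\sum_{i\text{ vertical}}\sum_jr_{ij}=-\sum_{i\text{ oblique}}\sum_jr_{ij}.$$

Parametrize an oblique line $\ell_i=0$ of slope $\lambda$ by $p(\tau)=(\tau,\lambda\tau-\gamma_i)$. For $j\ne i$,
$$\ell_j(p(\tau))=\kappa_j(\tau-\tau_j),\qquad\kappa_j=\alpha_j+\lambda\beta_j=-d_{ij},\qquad\tau_j=(\beta_j\gamma_i-\gamma_j)/\kappa_j .$$
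Each $\kappa_j$ is $1$ or a difference of two distinct $\lambda_t$. Therefore
$$-\sum_jr_{ij}=\Bigl(\prod_{j\ne i}\kappa_j\Bigr)^{-1}(g\circ p)[\tau_j:j\ne i].$$
This proves (3.1) over $E$.

*Specialization.* Take for $g$ the tautological map into the free vector space on $E^2$. Then (3.1) is an identity between finite formal sums of points. The only denominators in its coordinates and coefficients are the $\lambda_t$, their differences, and differences of nodes.

Choose $\lambda_0,\dots,\lambda_n\in K$ with $(0,\lambda_0,\dots,\lambda_n)$ nonsingular. For each list, the $\gamma_j$ become linear coordinates on $K^{n+2}$. The coefficient of $\gamma_j$ in $\tau_j-\tau_l$ is a unit, so $\tau_j-\tau_l$ is a unit on a dense open set. The same holds for $x_i-x_j$ and $y_i-y_j$. The identity specializes on the intersection of these finitely many sets. ∎

## 4. Proof of Theorem B

### 4.1. $L^n$ implies $C^n$

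We give the proof for a field. For a ring and $U=V$, read "globally $M^n$" throughout. In that case Lemma 2 and the case $t_0\ne0$ below are not needed, because (4.1) holds everywhere.

**Step 1.** *If $f$ is $L^n$, then the function $\varphi$ in (2.3) is $M^n$ at every point with $x\in U$ and $z=0$.*

We use induction on $m$. For $m=1$ this is the hypothesis. For $m\ge2$, take a mixed difference of order $(\alpha_1,\dots,\alpha_m)$ with $|\alpha|\le n$, and apply Proposition 4 to $z_1,z_2$. On a dense set of nodes, it becomes a constant linear combination of mixed differences of order $(\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_m)$ of the functions
$$(\tau,z_3,\dots,z_m)\mapsto f\bigl(x+\eta_\mu v_2+\tau(v_1+\lambda^{(\mu)}v_2)+z_3v_3+\dots+z_mv_m\bigr).$$
The $\eta_\mu$ and the new nodes are linear forms in the old nodes. They are small when the old nodes are small, so all evaluation points stay in $U$. By induction each summand extends continuously. This proves Step 1.

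**Step 2.** *If $f$ is $L^n$ with $n\ge1$, then $f$ is $C^1$ and $f^{[1]}$ is $L^{n-1}$.*

The first claim holds with $f^{[1]}(x,v,t)=f_{x,v}[0,t]$. For the second, put
$$\psi(s)=f^{[1]}(x+sx',v+sv',\tau),\qquad \tau=t+st',$$
with parameter $p=(x,v,t,x',v',t')$. By Lemma 2, applied successively to the orders $1,\dots,n-1$, it suffices to show that $\psi$ is $M^{n-1}$ at $(p_0,0)$ whenever $(x_0,v_0,t_0)\in U^{[1]}$.

If $t_0\ne0$, then
$$\psi(s)=\tau^{-1}\Bigl(f\bigl(x+tv+s(x'+t'v+tv')+s^2t'v'\bigr)-f(x+sx')\Bigr).$$
This is $M^n$ by Step 1 and Lemma 3.

If $t_0=0$, put $\varphi(z)=f(x+z_1x'+z_2v+z_3v')$. Then $\tau\psi(s)=\varphi(s,\tau,s\tau)-\varphi(s,0,0)$. It follows, first for invertible $\tau$ and then by density, that
$$\psi(s)=(\delta_2\varphi)(s;\tau,0;s\tau)+s\,(\delta_3\varphi)(s;0;s\tau,0).\tag{4.1}$$
All the scalar arguments vanish at $(p_0,0)$. So $\psi$ is $M^{n-1}$ by Step 1 and Lemma 3.

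Step 2 and induction on $n$ prove that $L^n$ implies $C^n$. ∎

### 4.2. $\mathrm{Tay}^n$ implies $L^n$ over a V-topological field

Converses of Taylor's theorem are classical over $\mathbb R$ [8] and for one ultrametric variable [7, §83], [9]. We adapt the usual comparison of nearby Taylor polynomials to allow parameters and arbitrary targets.

Since $\mathrm{Tay}^n$ implies $\mathrm{Tay}^{n-1}$, we may assume by induction that $n\geq 1$ and that $f$ is $L^{n-1}$. Put $a_n(x,v)=R(x,v,0)$.

Fix an ultrafilter on the set of $(x,v,s_0,\dots,s_n)$ with distinct nodes, converging to $(x_0,v_0,0,\dots,0)$ with $x_0\in U$. By Lemma 2, it suffices to prove that $f_{x,v}[s_0,\dots,s_n]\to a_n(x_0,v_0)$ along every such ultrafilter.

Write $o(1)$ for a $W$-valued function tending to $0$. Call a scalar function *bounded* if it is bounded on some member of the ultrafilter. Products of bounded functions are bounded, and a bounded function times $o(1)$ is $o(1)$. Since $K$ is V-topological, for nowhere vanishing $\delta,\delta'$ one of $\delta/\delta'$ and $\delta'/\delta$ is bounded. So any nonempty finite family of nowhere vanishing functions has a *largest* member $\delta$, meaning that every member divided by $\delta$ is bounded.

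Put $g=f_{x,v}$ and $P_i(X)=\sum_{l\le n}a_l(x+s_iv,v)(X-s_i)^l$. Fix $i\neq j$ and $c\in K$. At the point $s_i+c(s_j-s_i)$, both $P_i$ and $P_j$ agree with $g$ up to $(s_j-s_i)^no(1)$. Use $n+1$ distinct constants $c$ and invert the Vandermonde matrix. This gives
$$P_j-P_i=\sum_{l=0}^n(s_j-s_i)^{n-l}(X-s_i)^l\,w_{ijl},\qquad w_{ijl}=o(1).\tag{4.2}$$

*Claim.* Let $J\subset\{0,\dots,n\}$ have $m+1$ elements, and let $i\in J$. Let $\delta$ be nowhere zero, with $(s_a-s_b)/\delta$ bounded for all $a,b\in J$. Then
$$(g-P_i)[s_J]=\delta^{n-m}o(1).$$

For $m=0$ the left side is zero. For $m\ge1$, it suffices to treat a largest difference $\delta=s_a-s_b$ with $a,b\in J$, since $n-m\ge0$. By (2.1), we must show that
$$(g-P_i)[s_{J'}]=\delta^{n-m+1}o(1)\qquad\text{for }J'=J\setminus\{a\}\text{ and }J'=J\setminus\{b\}.$$
Choose $j\in J'$ and write $g-P_i=(g-P_j)+(P_j-P_i)$. The first term is covered by induction. The second is covered by (4.2), because the divided difference of $(X-s_i)^l$ at $s_{J'}$ is a homogeneous integer polynomial of degree $l-m+1$ in the differences $s_c-s_i$, $c\in J'$. It is zero if $l<m-1$. This proves the claim.

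For $m=n$, the claim says $g[s_0,\dots,s_n]=a_n(x+s_0v,v)+o(1)$. Theorem B is proved. ∎

## 5. Proof of Theorem A

### 5.1. Uniqueness

Let $F$ be $C^1$ over $A$ with $F|_U=0$. The submodules $W_j=\{w\in W_A:N^jw=0\}$ are closed, with $W_{h+1}=W_A$ and $W_0=0$.

Suppose $F$ takes values in $W_j$, where $j\ge1$. By density, so does $F^{[1]}$. For $\nu\in N$ it follows that
$$F(y+\nu v)-F(y)=\nu F^{[1]}(y,v,\nu)\in W_{j-1}.$$
Every point of $U_A$ is reached from $U$ by finitely many such steps. So $F$ takes values in $W_{j-1}$, and by induction $F=0$.

### 5.2. Existence

We follow the Taylor polynomial construction of [5] and the functorial argument of [1].

Let $f$ be $C^h$, and let $\varphi$ be as in (2.3). Near $z=0$ we can write $\varphi=\varphi|_{z=0}+\sum z_i\varphi_i$ with $\varphi_i$ of class $C^{h-1}$. Iteration gives
$$f\Bigl(x+\sum z_iv_i\Bigr)=\sum_{|\alpha|\le h}z^\alpha D^\alpha f(x;v)+\sum_{|\alpha|=h}z^\alpha r_\alpha(x,v,z),\tag{5.1}$$
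where all coefficients are continuous and $r_\alpha=0$ at $z=0$.

The polynomial part is unique. To see this, put $z=tc$, compare powers of $t$, and use Vandermonde matrices in $c$. Hence $D^\alpha f$ is well defined and continuous on $U\times V^m$. It depends only on those $v_i$ with $\alpha_i\ne0$.

For a basis $e_1,\dots,e_m$ of $N$, define the continuous extension
$$f^A\Bigl(x+\sum e_iv_i\Bigr)=\sum_{|\alpha|\le h}e^\alpha D^\alpha f(x;v).$$
For any finite families $b_j\in N$ and $u_j\in V$, we also have
$$f^A\Bigl(x+\sum b_ju_j\Bigr)=\sum_{|\beta|\le h}b^\beta D^\beta f(x;u).\tag{5.2}$$
Indeed, write $b_j=\sum_ic_{ji}e_i$ and substitute $y_j=\sum_ic_{ji}z_i$ in the expansion of $f(x+\sum y_ju_j)$. Then use uniqueness and put $z=e$.

Next we show $(g\circ f)^A=g^A\circ f^A$ for composable $C^h$-maps. Rewrite (5.1) as $f(x)+\sum_{1\le|\alpha|\le h}y_\alpha w_\alpha(z)$, where $y_\alpha=z^\alpha$, the $w_\alpha$ are continuous, and $w_\alpha$ is independent of $z$ for $|\alpha|<h$. Expand $g$ in the variables $y_\alpha$. Terms of $z$-degree less than $h$ involve only the constant $w_\alpha$. In the other terms, replacing $w(z)$ by $w(0)$ changes only the remainder. So the polynomial part for $g\circ f$ is the truncation, in $z$, of
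$$\sum_\beta y^\beta D^\beta g\bigl(f(x);w(0)\bigr).$$
Putting $z=e$ and using (5.2) gives the chain rule.

The construction respects direct products, and sends continuous linear and bilinear maps to their algebraic scalar extensions. Moreover, $(U^{[1]})_A=(U_A)^{[1]}$. If $f$ is $C^{h+1}$, we can therefore apply it to the identity defining $f^{[1]}$:
$$f^A(x+tv)-f^A(x)=t\,(f^{[1]})^A(x,v,t)\qquad\text{on }(U_A)^{[1]}.$$
Thus $(f^A)^{[1]}=(f^{[1]})^A$, and induction on $k$ proves (1). Part (2) follows from Theorem B.

### 5.3. The converse

Let $F$ be a $C^k$-extension of $f$ over $A$. Put $j=h_k$ and $n=k+j$. By Theorem B, it suffices to show that $f$ is $\mathrm{Tay}^n$.

For $\nu\in N^{\times k}$, put $H_i(\nu)=\sum_{|\alpha|=i}\nu^\alpha$. Choose $\nu$ so that some monomial of degree $j$ is nonzero. Then
$$c\mapsto H_j(c_1\nu_1,\dots,c_k\nu_k)=\sum_{|\alpha|=j}c^\alpha\nu^\alpha$$
is a nonzero polynomial. Since $K$ is infinite, we may rescale the $\nu_i$ so that $H_j(\nu)\ne0$. Choose a $K$-linear form $\theta:A\to K$ with $\theta(H_j(\nu))=1$. We also write $\theta$ for the continuous map $\theta\otimes\mathrm{id}:W_A\to W$.

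By the definition of $h_k$, we have $H_i(\nu)=0$ for $i>j$. Expanding $\prod_i(1-\nu_i/t)^{-1}$ therefore gives the polynomial identity
$$Q(t)\prod_{i=1}^k(t-\nu_i)=t^n,\qquad Q(t)=\sum_{i=0}^jH_i(\nu)\,t^{j-i}.\tag{5.3}$$

Let $(x,v,t)\in U^{[1]}$, and put $G(s)=F(x+sv)$ for $s\in A$. Lemma 1 over $A$ and (2.2) give
$$f(x+tv)=P_{x,v}(t)+G[\nu_1,\dots,\nu_k,t]\prod_i(t-\nu_i).$$
Here $P_{x,v}$ is a polynomial of degree less than $k$ with coefficients continuous on $U\times V$, and the divided difference is continuous on $U^{[1]}$. Multiply by $Q(t)$ and apply $\theta$. With $q(t)=\theta(Q(t))$, identity (5.3) yields
$$q(t)f(x+tv)=\theta\bigl(Q(t)P_{x,v}(t)\bigr)+t^n\,\theta\bigl(G[\nu_1,\dots,\nu_k,t]\bigr).$$
Since $q(0)=1$, there is $\tilde q\in K[t]$ with $\tilde qq\equiv1\pmod{t^n}$. Multiply by $\tilde q(t)$ and collect the multiples of $t^n$. As $f=F|_U$ is continuous, this is a $\mathrm{Tay}^n$-expansion. ∎

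### 5.4. Proof of the Corollary

Here $h=h_k=1$ and $f^A=Tf$. If $g$ is $C^k$, then $\hat g(x+\varepsilon v)=\varepsilon g(x)$ is $C^k$ over $K[\varepsilon]$, because $\hat g^{[1]}=\widehat{g^{[1]}}$. So the listed maps are $C^k$.

Conversely, let $F$ be $C^k$ over $K[\varepsilon]$, and write $F|_U=f+\varepsilon g$. Restricting difference quotients shows that $g$ is $C^k$ over $K$. Then $F-\hat g$ is a $C^k$-extension of $f$. By Theorem A, $f$ is $C^{k+1}$ and $F-\hat g=Tf$.

For manifolds, apply this to the transition maps. ∎

## 6. Proof of Theorem C

### 6.1. The exponent is optimal

Let $K=\mathbb F((\pi))$ and $n=k+h_k$. Define the additive map
$$f\Bigl(\sum_ic_i\pi^i\Bigr)=\sum_{i\ge0}c_i\pi^{\lfloor(n+1/2)i\rfloor}.$$
Since $f(t)/t^n\to0$ as $t\to0$, the map $f$ is $\mathrm{Tay}^n$, hence $C^n$. By (2.2), its divided differences $f[\sigma,\dots,\sigma]$ of orders $1,\dots,n$ vanish. It is not $C^{n+1}$, because $f(\pi^i)/\pi^{(n+1)i}$ is unbounded.

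Define $F(\sigma+\nu)=f(\sigma)$ for $\sigma\in K$ and $\nu\in N$. Consider a divided difference of $F$ of order $j\le k$ at nonsingular nodes $\sigma_i+\nu_i$. Translating all nodes by $-\nu_0$ does not change it. So we may use the nodes $\sigma_i+\mu_i$, where $\mu_i=\nu_i-\nu_0$. We claim that it equals
$$\sum_{|\alpha|\le h_k}\mu_1^{\alpha_1}\cdots\mu_j^{\alpha_j}\,f[\sigma_0,\sigma_1^{(\alpha_1+1)},\dots,\sigma_j^{(\alpha_j+1)}],\tag{6.1}$$
where the superscripts in parentheses indicate repeated nodes.

For polynomials, this formula follows from (2.2). Choose $\Pi\in K[X]$ with $\Pi\equiv f(\sigma_i)$ modulo $(X-\sigma_i)^{n+h+1}$ for all $i$. Then $\Pi$ agrees with $F$ at the nodes. By (2.1), $\Pi$ and $f$ have the same divided differences in (6.1). This proves the claim.

All differences in (6.1) have order at most $n$, so (6.1) is continuous everywhere. Thus $F$ is globally $M^k$ over $A$. It is $L^k$ by Lemma 3, and $C^k$ by the case $U=V$ of Theorem B. ∎

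For example, $A=K[\varepsilon_1,\varepsilon_2]$ in characteristic $2$ has $h=2$ and $h_1=1$. So $h_k$ cannot be replaced by $h$ in Theorem A(3).

### 6.2. A field for the two remaining examples

Let $R=\mathbb Q[X,Y,Z]_{(X,Y,Z)}$, with maximal ideal $\mathfrak m$ and fraction field $K_0$. The sets $cR$, $c\ne0$, form a basis at $0$ for a nondiscrete Hausdorff ring topology on $K_0$. This is a field topology, since $1+cR$ is a multiplicative group for $c\in\mathfrak m$.

Similarly, suppose an $R$-submodule $\Lambda$ spans a $K_0$-vector space and contains no line. Then the sets $c\Lambda$ define a Hausdorff vector topology.

Enumerate $R\setminus\{0\}$, and let $d_n$ be the product of the first $n$ elements. Every nonzero element of $R$ divides $d_n$ for large $n$. Hence $d_n\to0$.

**Lemma 5.** *There are Cauchy sequences $a_n\in X+\mathfrak m^2$ and $b_n\in Y+\mathfrak m^2$ with $d_n\notin\mathfrak p_n:=(a_n,b_n)$.*

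*Proof.* Every ideal of this form is a prime of height $2$ not containing $Z$. Start with $a_0=X$, $b_0=Y$, $d_0=1$. Given $a_n,b_n$, put $u=Z^2d_n\notin\mathfrak p_n$, and
$$\mathfrak q_{\alpha\beta}=(a_n-\alpha u,\ b_n-\beta u)\qquad(\alpha,\beta\in\mathbb Q).$$
Then $u\notin\mathfrak q_{\alpha\beta}$. Otherwise $\mathfrak p_n\subset\mathfrak q_{\alpha\beta}$, and the two primes would be equal.

It follows that, for fixed $\alpha$, the elements $b_n-\beta u$ are pairwise nonassociate primes of the factorial ring $R/(a_n-\alpha u)$. Likewise the $a_n-\alpha u$ are pairwise nonassociate primes of $R$. Hence $\bigcap\mathfrak q_{\alpha\beta}=0$.

Choose $\alpha,\beta$ with $d_{n+1}\notin\mathfrak q_{\alpha\beta}$, and take the two displayed generators as $a_{n+1},b_{n+1}$. The increments lie in $d_nR$, so the sequences are Cauchy. ∎

### 6.3. The converse fails over $K_0$

Let $R_n=R_{\mathfrak p_n}$, a two-dimensional regular local ring with maximal ideal $(a_n,b_n)$. Put
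$$\Lambda_n=R_n[1/a_n]+(R_n)_{(a_n)},\qquad J_n=R\cap\mathfrak p_n^2R_n .$$
We need two facts.

(i) *If $\ell\in R\setminus J_n$, then $\ell^{-j}\in\Lambda_n$ for all $j\geq0$.* Indeed, in $R_n$ the element $\ell$ is either prime to $a_n$ or associate to it.

(ii) *$1/(a_nb_n)\notin\Lambda_n$.* Otherwise $a_n^{e-1}-rb_n\in a_n^eR_n$ for some $e\ge1$ and $r\in R_n$. Then $a_n^{e-1}$ divides $r$, which gives $1\in(a_n,b_n)R_n$.

Put $\Lambda=\prod_n\Lambda_n$ and $W=K_0\Lambda\subset K_0^{\mathbb N}$, with the topology defined by the sets $c\Lambda$. By (ii), $\Lambda$ contains no line. On the open set $R\subset K_0$, define
$$f(x)=\bigl(d_n\mathbf 1_{J_n}(x)\bigr)_n\in W .$$
Put $q_j(x,y)=(f(x)-f(y))/(x-y)^j$ for $x\neq y$, and $q_j(x,x)=0$.

Given $c\ne0$, choose $n_0$ with $d_n\in cR$ for $n>n_0$. If $x-y$ lies in the open ideal $\bigcap_{n\le n_0}J_n$, then $q_j(x,y)\in c\Lambda$ by (i). Thus $f$ and all the $q_j$ are continuous. In particular $f$ is $\mathrm{Tay}^j$ for all $j$.

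Let $A$ be any Weil algebra over $K_0$, and write a bar for reduction modulo $N$. The extension $F(x)=f(\bar x)$ is $C^1$ over $A$, with
$$F^{[1]}(x,v,t)=\sum_{j=0}^h(\bar t-t)^j\,\bar v^{\,j+1}\,q_{j+1}(\bar x+\bar t\bar v,\bar x).$$

Suppose $f$ were $C^2$. Then $f[0,0]=q_1(0,0)=0$ and $f[0,0,0]=q_2(0,0)=0$. So $f[0,d_na_n,d_nb_n]$ would tend to $0$. But $d_n$ is a unit of $R_n$, so the $n$-th component of this vector is $1/(d_na_nb_n)$, which is not in $\Lambda_n$ by (ii). This contradiction proves (2). ∎

### 6.4. The conjecture fails over the completion of $K_0$

Let $K$ be the completion of $K_0$. Inversion is uniformly continuous on $1+XR$, so it extends to the closure of this set, which is open in $K$. Also $K_0^\times$ is dense in $K$. Hence $K$ is a base ring.

Let $R'$ and $R''$ be obtained from $R$ by inverting all elements of $X+\mathfrak m^2$ and of $Y+\mathfrak m^2$, respectively. By unique factorization, $R'\cap R''=R$.

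Let $w_1,\dots,w_4$ be the images of the standard basis in $W_0=K_0^4/K_0(1,1,1,1)$. Put
$$\Lambda=R'w_1+R''w_2+R'w_3+R''w_4 .$$
Differences of coordinates map $\Lambda$ into $R_{(Z)}\neq K_0$, so $\Lambda$ contains no line. Let $W$ be the completion of $W_0$ for the topology defined by the sets $c\Lambda$. It is a topological $K$-module.

Let $O$ be the closure of $\mathfrak m^2$ in $K$, an open subgroup. Let $U$ be the union of the four cosets of $O\times O$ through
$$(0,0),\quad(X,0),\quad(X,Y),\quad(0,Y).$$
Call these cosets the *corners*. Let $f$ take on them the constant values
$$0,\quad w_1,\quad w_1+w_2,\quad w_1+w_2+w_3,$$
respectively. Then $f$ changes by $\pm w_1$ or $\pm w_3$ along a horizontal side, and by $\pm w_2$ or $\pm w_4$ along a vertical side.

**The map $f$ is not $C^2$.** Otherwise, by Lemmas 1 and 5, the sequence
$$f[0,a_n;0,b_n]=-(w_1+w_3)/(a_nb_n)$$
would converge. It would then eventually lie in $c^{-1}\Lambda$ for some nonzero $c\in R$. Subtracting the second coordinate from the first gives
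$$c=a_nb_nr'+a_nb_nr'',\qquad r'\in R',\ r''\in R''.$$
Both summands lie in $R'\cap R''=R$. The denominator of $r'$ is prime to $b_n$, so $a_nr'\in R$. Similarly $b_nr''\in R$. Hence $c\in\mathfrak p_n$ for all large $n$. This is impossible, since $c$ eventually divides $d_n\notin\mathfrak p_n$.

**The map $f$ is $C^{\langle j\rangle}$ for every $j$.** Fix a point in the domain of the $j$-th simplicial difference. Choose a neighbourhood $\mathcal V\times B_0\times\dots\times B_j$ of it on which each $\gamma(s_i)$ stays in one corner $C_i$. We take the $B_i$ to be cosets of the closure of some $cR$. On this neighbourhood, the simplicial difference is
$$\Phi(s)=\sum_i\frac{f(C_i)}{\prod_{l\ne i}(s_i-s_l)} .$$
We must extend $\Phi$ continuously to $\prod B_i$.

Fix $v\in\mathcal V$ with coordinates in $K_0$, and put $B_i^0=B_i\cap K_0$. We have
$$\gamma(s_i)-\gamma(s_l)=(s_i-s_l)\,u_{il}(s),$$
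where $u_{il}$ is a polynomial with coefficients in $K_0^2$. Choose a nonzero $e\in R$ such that all $e\,u_{il}$ map $\prod B_i^0$ into $R^2$. For any $s_i\in B_i^0$ and $s_l\in B_l^0$, reading off the two coordinates gives
$$\frac e{s_i-s_l}\in\begin{cases}R'&\text{if }C_i,C_l\text{ differ in the first coordinate},\\ R''&\text{if }C_i,C_l\text{ differ in the second coordinate}.\end{cases}\tag{6.2}$$
For opposite corners, this quotient therefore lies in $R$.

Take any $q+1$ distinct nodes. Assign to each an index $i$ such that it lies in $B_i^0$, and give it the value $f(C_i)$. Indices may be repeated. We claim that the resulting divided difference lies in $e^{-q}\Lambda$.

This is clear for $q=0$. If two nodes belong to opposite corners, it follows from (2.1), (6.2) and induction. Otherwise all the corners involved lie on one side, say a horizontal side with vector $w\in\{w_1,w_3\}$. After subtracting a constant, the values lie in $\{0,\pm w\}$. Apply (2.1) repeatedly to pairs of nodes from different corners. By (6.2), the divided difference lies in $e^{-q}R'w$. Vertical sides are treated in the same way. This proves the claim.

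By (2.1), moving one node from $s_i$ to $s_i'$ changes $\Phi$ by an element of $(s_i-s_i')e^{-j-1}\Lambda$. Two nearby nonsingular tuples can be joined by such moves, passing through a third nearby tuple that has no entry in common with either. Thus $\Phi$ is uniformly continuous on the nonsingular tuples of $\prod B_i^0$.

These tuples are dense in $\prod B_i$, and $W$ is complete. So $\Phi$ extends continuously. By continuity, the extension agrees with the defining formula at all nonsingular tuples over $K$. This proves (3). ∎

## References

1. W. Bertram, *Differential geometry, Lie groups and symmetric spaces over general base fields and rings*, Mem. Amer. Math. Soc. 192 (2008), no. 900; arXiv:math/0502168.
2. W. Bertram, *Simplicial differential calculus, divided differences, and construction of Weil functors*, Forum Math. 25 (2013); arXiv:1009.2354.
3. W. Bertram, *Conceptual differential calculus. Part II: Cubic higher order calculus*, arXiv:1510.03234.
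4. W. Bertram, H. Glöckner and K.-H. Neeb, *Differential calculus over general base fields and rings*, Expo. Math. 22 (2004), 213–282.
5. W. Bertram and A. Souvay, *A general construction of Weil functors*, arXiv:1111.2463.
6. H. Glöckner, *Comparison of some notions of $C^k$-maps in multi-variable non-archimedian analysis*, arXiv:math/0609041.
7. W. H. Schikhof, *Ultrametric Calculus*, Cambridge University Press, 1984.
8. R. Abraham and J. Robbin, *Transversal Mappings and Flows*, Benjamin, 1967.
9. E. Nagel, *Fractional non-Archimedean calculus in one variable*, p-Adic Numbers Ultrametric Anal. Appl. 4 (2012).
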